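\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\grad}{\operatorname{grad}}

\title{\uppercase{Dupin hypersurfaces of finite type in spheres and
hyperbolic spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Y.~Chen asked in 1991 which Dupin hypersurfaces of a sphere are of
finite type, and when finite type forces them to be isoparametric.
Spherical hypersurfaces of type one or two have constant mean curvature,
and no example of higher type seems to have been known. The recent work of
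Fu--Luo--Yang gives polyharmonic cones in Euclidean space, but these are of
infinite type. In this paper, we answer Chen's questions for Dupin
hypersurfaces with two distinct principal curvatures, in spheres and
hyperbolic spaces of every dimension. Besides the isoparametric ones, a
countable family of quadrics occurs. As an application, for every $k\geq3$
we obtain $k$-type hypersurfaces with non-constant mean curvature in
$\mathbb S^5$, and complete ones in $\mathbb H^{2k+1}$. We also prove that
a compact spherical hypersurface of finite type is isoparametric as soon as
it is Lie equivalent to an isoparametric one.
\end{abstract}

\section{Introduction}
\hspace*{\parindent}
Submanifolds of finite type were introduced by B.~Y.~Chen in the late
1970s \cite{ChenBook}. A submanifold is of $k$-type if its position vector
is, up to a constant, a sum of eigenfunctions of the Laplacian with $k$
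distinct eigenvalues. By Takahashi's theorem \cite{Takahashi}, the 1-type
hypersurfaces of a sphere are the minimal ones and the open parts of small
spheres. Chen \cite{Chen86} showed that isoparametric hypersurfaces have
type at most two. Hasanis and Vlachos \cite{HV} proved that spherical
2-type hypersurfaces have constant mean and scalar curvature. In contrast,
a spherical 3-type hypersurface must have non-constant mean curvature
\cite{ChenLi}. Chen conjectured that no surface in $\mathbb S^3$ has finite
type greater than two, and in \cite{Chen91} he posed the following problem
(Problem~4 of \cite{Chen13}):

{\em When is a Dupin hypersurface of a hypersphere of finite type? When is
a finite type Dupin hypersurface of a hypersphere isoparametric?}

For type two, the Dupin hypersurfaces with at most three distinct principal
curvatures are isoparametric \cite{Chen86,Chen13}. For higher type the
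surveys \cite{Chen13,Chen14} record very little. In particular, as far as
we know, it has remained open whether a spherical hypersurface of type
$k\geq3$ exists at all. The related results in $\mathbb E^3$ are negative:
Defever, Deszcz and Verstraelen \cite{DDV1,DDV2} proved that the classical
cyclides of Dupin are of infinite type.

There has been more progress on the equations $\Delta^kx=0$ in Euclidean
space. Fu \cite{Fu} proved that biharmonic hypersurfaces with three
distinct principal curvatures are minimal. He reduced the problem to
equations along $\grad H$, differentiated them repeatedly, and checked that
the extreme coefficient of the resulting algebraic relation is not zero.
Recently, Fu, Luo and Yang \cite{FLY} found that circular cones of special
apertures, and their products with Euclidean spaces, satisfy $\Delta^kx=0$
for some $k\geq3$. They point out that these cones are of infinite type.

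Part of our approach to Chen's problem resembles that of \cite{Fu}. For two distinct
principal curvatures, we reduce the finite type condition to one variable
along $\grad H$ and compute the extreme coefficients of all the iterates
$\Delta^jx$. These coefficients vanish for a discrete set of parameters,
and we obtain a complete local classification (Theorem~\ref{main}). It
contains $k$-type hypersurfaces of $\mathbb S^{n+1}$ for every $k\geq3$,
whenever $n\geq4$ is even or $n\geq4k-5$. The simplest is the 3-type
hypersurface
\[
y_0^2=2(y_1^2+y_2^2+y_3^2),\quad y_0>0,\qquad\text{in }\mathbb S^5 .
\]
So finite type does not imply constant mean curvature, finite type Dupin
hypersurfaces need not be isoparametric, and Chen's conjecture for
$\mathbb S^3$ does not extend to higher dimensions. The spherical examples
are incomplete, while in hyperbolic space there are complete ones. Finally,
we show that compactness restores rigidity for all hypersurfaces which are
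Lie equivalent to isoparametric ones (Theorem~\ref{second} and
Corollary~\ref{compact}).

Our spherical examples turn out to be the intersections of the unit sphere
with the cones of \cite{FLY} and their Euclidean products. The apertures,
and the product formula for the leading coefficient on a cone, are due to
that paper. We also use Pinkall's description of the cyclides
\cite{Pinkall}. What is new here is that these intersections are of finite
type, together with the hyperbolic examples, the classification and the
rigidity theorem.

\section{Preliminaries}
Let $c=\pm1$, and let $E$ be the $(n+2)$-dimensional Euclidean space if
$c=1$ and Minkowski space if $c=-1$. We realize $N^{n+1}(1)=\mathbb
S^{n+1}$ and $N^{n+1}(-1)=\mathbb H^{n+1}$ in the quadric $\ip xx=c$ of
$E$. Let $x:M^n\to N^{n+1}(c)$, $n\geq2$, be a connected hypersurface with
induced metric $G$. Passing to a double cover if necessary, we choose a
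unit normal $\nu$. The shape operator $A$ and the mean curvature $H$ are
given by $d\nu=-dx\circ A$ and $nH=\operatorname{trace}A$. With
$\Delta=-\operatorname{div}\grad$, we have
\begin{equation}\label{beltrami}
\Delta x=ncx-nH\nu .
\end{equation}

\begin{definition}
The hypersurface $M$ is of {\em $k$-type} if
\begin{equation}\label{spectral}
x=x_0+x_1+\cdots+x_k,\qquad \Delta x_i=\lambda_ix_i\quad(1\leq i\leq k),
\end{equation}
where $x_0$ is constant, $x_1,\dots,x_k$ are non-constant maps into $E$,
and the real numbers $\lambda_i$ are distinct. It is of {\em finite type}
if this holds for some $k$.
\end{definition}

By Lagrange interpolation, $M$ is of finite type if and only if
$P(\Delta)x=0$ for a non-zero polynomial $P$ with simple real roots. Each
$x_i$, $i\geq1$, is then a polynomial in $\Delta$ applied to $x-x_0$. If
$M$ is compact, all the $\lambda_i$ are positive.

The hypersurface is {\em proper Dupin} if it has a constant number $g$ of
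distinct principal curvatures $k_1,\dots,k_g$, and each $k_i$ is constant
along its principal distribution $T_i$. By the Codazzi equation, the last
condition is automatic for multiplicities at least two. If all the $k_i$
are constant, $M$ is {\em isoparametric}.

We use the standard model of Lie sphere geometry \cite{Cecil}. Give
$\mathbb L=E\oplus\mathbb R^2$ the inner product
\[
\ip{(v,s,t)}{(v',s',t')}=\ip v{v'}-css'-tt' ,
\]
which has signature $(n+2,2)$. Put
\[
\sigma=(0,-c,0),\quad \tau=(0,0,-1),\quad X=(x,1,0),\quad
K_i=(\nu+k_ix,\,k_i,\,1).
\]
The vectors $X,K_1,\dots,K_g$ span a totally null plane, and
\[
\ip X\sigma=1,\quad \ip X\tau=0,\quad \ip{K_i}\sigma=k_i,\quad
\ip{K_i}\tau=1,\quad G=\ip{dX}{dX}.
\]
Moreover,
\begin{equation}\label{dK}
dK_i=dk_i\,X+dX\circ(k_i-A).
\end{equation}
On a proper Dupin hypersurface it follows that $T_i=\ker dK_i$. In
particular, $T_i$ is integrable.

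We shall continue real analytic metrics to complex values of the
coordinates. The Laplacian and the inner products are then given by the
usual complex bilinear formulas, and analytic identities persist.

\begin{lemma}\label{pole}
Let $\widehat G$ be a non-degenerate holomorphic metric in dimension $n$,
let $w\not\equiv0$ be holomorphic, and let $\Delta$ be the Laplacian of
$w^{-2}\widehat G$. For every integer $b$ and every holomorphic $\varphi$
there is a holomorphic $\psi$ such that
\[
\Delta(w^{-b}\varphi)=w^{-b}\big\{-b(b+n-1)|dw|^2_{\widehat G}\,\varphi
+w\psi\big\}.
\]
\end{lemma}
\begin{proof}
Substitute $F=w^{-b}\varphi$ in the formula $\Delta F=w^2\Delta_{\widehat
G}F+(n-2)w\ip{dw}{dF}_{\widehat G}$ for a conformal change of metric.
\end{proof}

\section{Finite type Dupin hypersurfaces with two distinct principal
curvatures in $N^{n+1}(c)$}
Throughout this section $M$ is proper Dupin with $g=2$. We denote the
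multiplicities of $k_1$ and $k_2$ by $n-m$ and $m$. The splitting in the
first lemma is due to Pinkall \cite{Pinkall}, and we include its short
proof.

\begin{lemma}\label{split}
There is an orthogonal decomposition $\mathbb L=V_1\oplus V_2$ into
Lorentzian subspaces of dimensions $m+2$ and $n-m+2$ such that $(K_1,K_2)$
is a local diffeomorphism of $M$ into $C_1\times C_2$, where
\[
C_i=\{K\in V_i:\ \ip KK=0,\ \ip K\tau=1\}.
\]
Let $G_i$ be the induced metric of $C_i$, and let $\sigma_i,\tau_i$ be the
components of $\sigma,\tau$ in $V_i$. Then
\begin{equation}\label{cyclide}
X=\frac{K_1-K_2}{k_1-k_2},\qquad G=\frac{G_1+G_2}{(k_1-k_2)^2},\qquad
|dk_i|^2_{G_i}=\ip{\sigma_i-k_i\tau_i}{\sigma_i-k_i\tau_i}.
\end{equation}
\end{lemma}
\begin{proof}
Locally $M$ is a product of leaves, and $K_1$, $K_2$ depend on different
factors. Since $\ip{K_1}{K_2}=0$, the spans $V_1,V_2$ of their values are
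orthogonal.

By \eqref{dK}, $dK_1(T_2)$ is a positive definite $m$-dimensional subspace
of $V_1$ orthogonal to the null vector $K_1$. The second derivative of
$K_1$ along a regular curve tangent to $T_2$ lies in $V_1$ and is not
orthogonal to $K_1$. Hence $V_1$ contains a Lorentzian subspace of
dimension $m+2$. Likewise $V_2$ contains one of dimension $n-m+2$. These
dimensions add up to $\dim\mathbb L$, which gives the decomposition. It is
locally constant, hence constant on $M$.

The first two formulas of \eqref{cyclide} follow from the definitions. The
tangent space of $C_i$ at $K_i$ is $\{K_i,\tau_i\}^\perp\cap V_i$. The
vector $\sigma_i-k_i\tau_i$ is orthogonal to $K_i$, so it is the sum of
$\grad k_i$ and a multiple of $K_i$. This proves the third formula.
\end{proof}

\begin{lemma}\label{oneconstant}
If $M$ is of finite type, then $k_1$ or $k_2$ is constant.
\end{lemma}
\begin{proof}
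The complexification of $C_i$ is a smooth irreducible affine quadric, and
$G_i$ is non-degenerate on it. There is a polynomial $P\neq0$ with
$P(\Delta)X=0$. This identity persists on the product of the two complex
quadrics, away from the zeros of $w=k_1-k_2$.

At a point where $k_1=k_2=z$, \eqref{cyclide} gives
\[
|dw|^2_{G_1+G_2}=\ip{\sigma-z\tau}{\sigma-z\tau}=-(c+z^2).
\]
Applying Lemma~\ref{pole} repeatedly with $b=1$, we find that
\[
P\big(n(c+z^2)\big)(K_1-K_2)=0
\]
at such a point. Here $K_1\neq K_2$, because $V_1\cap V_2=0$. So only
finitely many values $z$ occur. But a non-constant polynomial function on
an irreducible complex variety omits at most finitely many values. Thus
$k_1$ and $k_2$ cannot both be non-constant.
\end{proof}

Assume now that $M$ is of finite type and not isoparametric. We may suppose
that $k_1=\kappa$ is constant and that $k_2>\kappa$ is not. Since the
values of $K_1$ span $V_1$, we have $\sigma_1=\kappa\tau_1$. Set
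\[
f=\frac1{k_2-\kappa},\qquad \varepsilon=-\ip{\tau_1}{\tau_1}.
\]
Then $nH=n\kappa+m/f$. Thus $\grad H$ lies in $T_1$, and we take $f$ as the
variable along it. By \eqref{cyclide},
\begin{equation}\label{Xf}
X=f(K_2-K_1),\qquad f=-\ip X{\tau_1}.
\end{equation}

Define an operator $L$ on Laurent polynomials in $f$ by
\begin{gather}
Lf^b=\alpha(b)f^{b-2}+\beta(b)f^{b-1}-(c+\kappa^2)\,b(b+n-1)f^b,\label{L}\\
\alpha(b)=(\varepsilon-1)\,b(b+m-1),\qquad
\beta(b)=-\kappa\, b(2b+n+m-2).\nonumber
\end{gather}

\begin{lemma}\label{reduction}
For Laurent polynomials $F$ and $\widetilde F$ in $f$ we have
$-\Delta F=LF$ and
\begin{equation}\label{system}
-\Delta(FK_1+\widetilde F\tau_1)=(LF-m\varepsilon f^{-2}F)K_1
+(L\widetilde F-mf^{-2}F)\tau_1 .
\end{equation}
\end{lemma}
\begin{proof}
We have $\sigma_1-k_2\tau_1=-\tau_1/f$. Hence \eqref{cyclide} gives
$|dk_2|^2_{G_2}=\varepsilon f^{-2}-c-k_2^2$, and so
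\[
|df|^2_G=\varepsilon-1-2\kappa f-(c+\kappa^2)f^2 .
\]
The identities $(x,0,0)=X+c\sigma$ and $(\nu,0,0)=K_1-\kappa X+\tau$ show
that the inner products of these two vectors with $\tau_1$ are
$-f-c\kappa\varepsilon$ and $1-\varepsilon+\kappa f$. From
\eqref{beltrami} and \eqref{Xf} we obtain
\[
-\Delta f=m(\varepsilon-1)f^{-1}-(n+m)\kappa-n(c+\kappa^2)f .
\]
The chain rule now gives $-\Delta f^b=Lf^b$.

The metric $G=f^2G_2+f^2G_1$ is a warped product with fiber $C_1$. The
vector $\Delta_{G_1}K_1$ is normal to $C_1$ in $V_1$, and its inner
products with $K_1$ and $\tau_1$ are $m$ and $0$. Therefore
$\Delta_{G_1}K_1=m\varepsilon K_1+m\tau_1$, and \eqref{system} follows.
\end{proof}

The next lemma is the main step. It reads off the parameters from the
extreme coefficients of the iterates.

\begin{lemma}\label{arithmetic}
We have $\kappa=0$ and $m=2r$ for an integer $r\geq1$. Moreover, there is
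an integer $\ell\geq1$ with $\ell\neq r$ such that
\begin{equation}\label{epsilon}
\varepsilon=\frac{(2\ell-1)(\ell-r)}{\ell(2\ell-2r-1)}
=1+\frac r{\ell(2\ell-2r-1)} .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Xf}, both $f$ and $fK_1$ are images of $X$ under constant linear
maps. So their iterates under $\Delta$ span finite-dimensional spaces.
Write
\[
(-\Delta)^j(fK_1)=F_jK_1+\widetilde F_j\tau_1 .
\]
The Laurent polynomials $F_j,\widetilde F_j$ are determined by this
equation, since $f$ and $K_1$ are non-constant and depend on different
factors. Hence the exponents occurring in $L^jf$, $F_j$ and $\widetilde
F_j$ are bounded below, independently of $j$.

By \eqref{L} and \eqref{system}, the coefficients of $f^{1-2j}$ in $F_j$
and in $L^jf$ are, respectively,
\[
\prod_{p=0}^{j-1}\big(\alpha(1-2p)-m\varepsilon\big),\qquad
\prod_{p=0}^{j-1}\alpha(1-2p).
\]
Both must vanish for large $j$. The first gives
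\begin{equation}\label{resonance}
\alpha(1-2\ell)=m\varepsilon
\end{equation}
for some integer $\ell\geq0$. Since $\alpha(1)=m(\varepsilon-1)$, we have
$\ell\geq1$. Also $\varepsilon\neq1$, for otherwise \eqref{resonance} reads
$0=m$. The second product now gives $(1-2p)(m-2p)=0$ for some $p$, that is,
$m=2r$. Solving \eqref{resonance} for $\varepsilon$ yields
\eqref{epsilon}.

Next we consider the coefficient of $f^{2-2j}$ in $L^jf$ for $j>r$. It
arises from one factor $\beta$ and $j-1$ factors $\alpha$, and it equals
\begin{equation}\label{subleading}
\sum_{i=0}^{j-1}\ \beta(1-2i)\prod_{p=0}^{i-1}\alpha(1-2p)
\prod_{p=i}^{j-2}\alpha(-2p).
\end{equation}
Since $\alpha(0)=\alpha(1-2r)=0$, only the terms with $1\leq i\leq r$
remain. For these terms,
\[
\beta(1-2i)=\kappa(2i-1)(n+2r-4i),\qquad n+2r-4i\geq n-m>0 .
\]
The number $b(b+2r-1)$ is negative exactly when $1-2r<b<0$. So, after
division by $\varepsilon-1$, the first product in \eqref{subleading} has
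$i-1$ negative factors and the second has $r-i$. All the other factors are
positive. Consequently, \eqref{subleading} is a positive multiple of
$(-1)^{r-1}(\varepsilon-1)^{j-1}\kappa$. It must vanish for large $j$, and
hence $\kappa=0$.

Finally, suppose that $\ell=r$. Then $\varepsilon=0$, and \eqref{system}
gives
\[
\widetilde F_j=-m\sum_{i=0}^{j-1}L^{j-1-i}(f^{-2}L^if).
\]
For $j>r$, the coefficient of $f^{1-2j}$ in $\widetilde F_j$ is
\[
-m\sum_{i=0}^{j-1}\ \prod_{\substack{0\leq p<j\\p\neq i}}\alpha(1-2p)
=-m\prod_{\substack{0\leq p<j\\p\neq r}}\alpha(1-2p)\neq0 .
\]
This contradicts the lower bound on the exponents.
\end{proof}

We can now identify $M$. By \eqref{epsilon}, $\varepsilon>1$ if $\ell>r$,
and $0<\varepsilon<1$ if $\ell<r$. Thus $\tau_1$ is timelike, and
$E_1=V_1\cap\tau_1^\perp$ is positive definite of dimension $2r+1$. Since
$\sigma_1=\kappa\tau_1=0$, both $E_1$ and $e=\tau_1-\varepsilon\tau$ are
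orthogonal to $\sigma$ and $\tau$. So they lie in $E$, and
\[
e\perp E_1,\qquad \ip ee=\varepsilon(\varepsilon-1),\qquad \ip xe=-f .
\]
The component of $K_1$ in $E_1$ has squared length $1/\varepsilon$. Let
$v_0$ and $v_1$ be the components of $x$ in $\mathbb Re$ and in $E_1$. By
\eqref{Xf},
\[
\ip{v_0}{v_0}=\frac{f^2}{\varepsilon(\varepsilon-1)},\qquad
\ip{v_1}{v_1}=\frac{f^2}{\varepsilon}.
\]

This leads to the following hypersurfaces. Let $r\neq\ell$ be positive
integers with $2r<n$, and with $\ell>r$ if $c=1$. Choose an orthogonal
decomposition $E=E_0\oplus E_1\oplus E_2$, where $E_1$ is positive definite
of dimension $2r+1$ and $E_0$ is a line, spacelike if $\ell>r$ and timelike
if $\ell<r$. Writing $x=v_0+v_1+v_2$, define
\[
Q_c(n,r,\ell)=\big\{x\in N^{n+1}(c):\
\ell(2\ell-2r-1)\ip{v_1}{v_1}=r\ip{v_0}{v_0},\ v_0\neq0\big\}.
\]
We have shown that $M$ is an open part of one of them.

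Conversely, let us compute the type of $Q_c(n,r,\ell)$ directly. Put
$m=2r$ and define $\varepsilon$ by \eqref{epsilon}. Each component is
parametrized by
\[
x=f(e_0+\omega)+v_2,\qquad \frac{f^2}{\varepsilon-1}+\ip{v_2}{v_2}=c,
\qquad f>0 .
\]
Here $e_0\in E_0$ is fixed with
$\ip{e_0}{e_0}=1/(\varepsilon(\varepsilon-1))$, and $\omega$ runs over the
sphere $\ip\omega\omega=1/\varepsilon$ in $E_1$. The unit normal is
$\nu=(\varepsilon-1)e_0-\omega$. So the principal curvatures are $0$ and
$1/f$, with multiplicities $n-m$ and $m$, and the hypersurface is proper
Dupin.

The metric is $G_B+f^2\ip{d\omega}{d\omega}$. The base, with coordinates
$(f,v_2)$, is an open part of a standard space form of dimension $n-m$ and
curvature $c$. On it $f$ and $v_2$ are linear functions, so
\[
\Delta_Bf=c(n-m)f,\qquad \Delta_Bv_2=c(n-m)v_2,
\]
\[
|df|^2=\varepsilon-1-cf^2,\qquad \ip{df}{dv_2}=-cfv_2 .
\]
Put $\mu_i=c(1-2i)(n-2i)$. The Laplacian of a warped product gives
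\begin{align*}
\Delta v_2&=\mu_0v_2,\\
\Delta f^{1-2i}&=\mu_if^{1-2i}-2(\varepsilon-1)(2i-1)(i-r)f^{-1-2i},\\
\Delta(f^{1-2i}\omega)&=\mu_if^{1-2i}\omega
-2(\varepsilon-1)(i-\ell)(2i+2\ell-2r-1)f^{-1-2i}\omega .
\end{align*}
The last term in the second line vanishes only for $i=r$, and that in the
third line only for $i=\ell$. Therefore the minimal polynomials of $\Delta$
on $f$ and on $f\omega$ are $\prod_{i=0}^r(t-\mu_i)$ and
$\prod_{i=0}^\ell(t-\mu_i)$. The minimal polynomial of $\Delta$ on $x$ is
then
\[
\prod_{i=0}^{k-1}(t-\mu_i),\qquad k=\max\{r,\ell\}+1\geq3 .
\]

Now $\mu_i-\mu_j=2c(i-j)(2i+2j-n-1)$, and the sums $i+j$ with $0\leq
i<j\leq k-1$ are the integers from $1$ to $2k-3$. So the roots are simple
if and only if $n$ is even or $n\geq4k-5$. In that case $x$ is a sum of $k$
non-zero eigenfunctions. None of them is constant, since they involve only
$v_2$ and odd powers of $f$.

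An isoparametric hypersurface with $g=2$ is an open part of a standard
product of two spheres, or of a sphere and a hyperbolic space
\cite{CecilRyan}. Its type is at most two. We have thus proved our main
result.

\begin{theorem}\label{main}
Let $M$ be a proper Dupin hypersurface with two distinct principal
curvatures in $N^{n+1}(c)$, where $c=\pm1$ and $n\geq2$. Then $M$ is of
finite type if and only if one of the following holds.
\begin{itemize}
\item[{\rm(i)}] $M$ is isoparametric.
\item[{\rm(ii)}] $M$ is an open part of some $Q_c(n,r,\ell)$, and either
$n$ is even or $n\geq4k-5$, where $k=\max\{r,\ell\}+1$.
\end{itemize}
In case {\rm(ii)}, $M$ has non-constant mean curvature and is of $k$-type,
with the eigenvalues $c(1-2i)(n-2i)$, $0\leq i\leq k-1$.
\end{theorem}

As an application, every type occurs.

\begin{corollary}\label{existence}
Let $k\geq3$.
\begin{itemize}
\item[{\rm(i)}] If $n\geq4$ is even or $n\geq4k-5$, then $\mathbb S^{n+1}$
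contains an embedded $k$-type hypersurface with non-constant mean
curvature.
\item[{\rm(ii)}] If $n\geq2k$ is even or $n\geq4k-5$, then $\mathbb
H^{n+1}$ contains a complete embedded $k$-type hypersurface with
non-constant mean curvature.
\end{itemize}
\end{corollary}
\begin{proof}
Take a component of $Q_1(n,1,k-1)$ in (i), and $Q_{-1}(n,k-1,1)$ in (ii).
In the second case $E_0$ is timelike, so $v_0\neq0$ everywhere on $\mathbb
H^{n+1}$. The hypersurface is then a closed subset, and hence complete.
\end{proof}

\begin{remark}
The example in the introduction is a component of $Q_1(4,1,2)$. Let
$0<t<\pi/2$, $s=\sin t$ and $\omega\in\mathbb S^2(1)$. Then
\[
x=\Big(\sqrt{\tfrac23}\,s,\ \tfrac1{\sqrt3}\,s\,\omega,\
\cos t\cos\phi,\ \cos t\sin\phi\Big),\quad
G=dt^2+\cos^2t\,d\phi^2+\tfrac13s^2G_{\mathbb S^2}.
\]
The last two coordinates have eigenvalue $4$, and
\begin{gather*}
\Delta s=4s-2s^{-1},\qquad \Delta s^{-1}=-2s^{-1},\qquad
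\Delta(s\omega)=(4s+4s^{-1})\omega,\\
\Delta(s^{-1}\omega)=(-2s^{-1}+6s^{-3})\omega,\qquad
\Delta(s^{-3}\omega)=0 .
\end{gather*}
Hence its eigenvalues are $4$, $-2$ and $0$.
\end{remark}

\section{Finite type Dupin hypersurfaces with three or more distinct
principal curvatures in $\mathbb S^{n+1}$}
Every spherical example above has the negative eigenvalue $2-n$. We now
show that a non-positive eigenvalue is unavoidable for all
non-isoparametric Lie images of isoparametric hypersurfaces. From here on
$c=1$.

Let $M_0$ be an isoparametric hypersurface with position vector $p$, unit
normal $\nu_0$ and $g\geq3$ distinct principal curvatures $\cot\theta_l$,
$0<\theta_l<\pi$, of multiplicities $m_l$. We recall the following facts
\cite{Munzner,CecilRyan}. The hypersurface $M_0$ is real analytic. For each
$j$, the map $y=\cos\theta_j\,p+\sin\theta_j\,\nu_0$ is a submersion onto a
focal submanifold $\mathcal F_j$, with the leaves of $T_j$ as fibers. With
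$\xi=-\sin\theta_j\,p+\cos\theta_j\,\nu_0$, the map $(y,\xi)$ identifies
$M_0$ locally with the unit normal bundle of $\mathcal F_j$ in the sphere.
For every unit normal $\xi$, the shape operator $A_\xi$ of $\mathcal F_j$
has the eigenvalues $\cot\delta_l$ with multiplicities $m_l$, where
$\delta_l=\theta_l-\theta_j$ and $l\neq j$.

Suppose that $M$ is {\em Lie equivalent} to an open part of $M_0$. This
means that, under a local diffeomorphism $M\to M_0$, a fixed orthogonal
transformation of $\mathbb L$ carries the null planes of $M$ to those of
$M_0$. By \eqref{dK}, it also matches the lines $\mathbb RK_l$ and the
distributions $T_l$.

We apply this transformation to all the data of $M$. Then $\sigma$ and
$\tau$ become another pair of orthonormal timelike vectors, and we denote
their first components by $a',a\in\mathbb R^{n+2}$. The position vector $x$
is the projection of $X$ to the positive definite space
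$\{\sigma,\tau\}^\perp$. Moreover,
\[
K_l=\frac{Z_l}{\ip{Z_l}\tau},\quad
k_l=\frac{\ip{Z_l}\sigma}{\ip{Z_l}\tau},\quad
Z_l=(\cos\theta_l\,p+\sin\theta_l\,\nu_0,\ \cos\theta_l,\ \sin\theta_l).
\]
For fixed $j$, put $e=(0,-\sin\theta_j,\cos\theta_j)$. Then
\[
Z_l=\cos\delta_l\,Z_j+\sin\delta_l\,\big((\xi,0,0)+e\big).
\]

\begin{lemma}\label{alongleaf}
If $l\neq j$ and $k_l$ is constant along $T_j$ on some open set, then $k_l$
is constant on $M$ and $a'=k_la$.
\end{lemma}
\begin{proof}
We first show that a constant vector $b$ with $\ip b\xi=0$ on an open set
is zero. On $T_i$ we have $d\xi=-(\cos\delta_i/\sin\theta_i)\,dp$. So $b$
is orthogonal to $T_i$ for all $i$ except at most one index $i_0$. Along an
open part of $\mathcal F_{i_0}$ we can then write $b=hy+\zeta$, where $y$
is the position vector of $\mathcal F_{i_0}$, $h$ is a function and $\zeta$
is normal. Differentiation gives $A_\zeta=h\,\mathrm{Id}$. If $\zeta\neq0$,
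then $A_\zeta$ has $g-1\geq2$ distinct eigenvalues. Hence $\zeta=0$ and
$h=0$.

Now regard $k_l$ as a function on an open part of $\mathcal F_j$. Put
$b=a'-k_la$ and $U=\cos\delta_l\,Z_j+\sin\delta_l\,e$. The identity
$\ip{Z_l}{\sigma-k_l\tau}=0$ is affine in $\xi$ and holds on an open part
of each unit normal sphere. Therefore
\[
\ip U{\sigma-k_l\tau}=0,\qquad \ip b\xi=0\quad\text{for all normal }\xi .
\]
Since $U$ is timelike, it is not orthogonal to both $\sigma$ and $\tau$. So
$\gamma=\ip U\tau\neq0$. Let $b^\top$ be the component of $b$ tangent to
$\mathcal F_j$. Differentiating the two identities gives
\[
\gamma\grad k_l=\cos\delta_l\,b^\top,\qquad
A_\xi b^\top=-\ip a\xi\grad k_l .
\]

Suppose that $\grad k_l\neq0$ on an open set. There $\cos\delta_l\neq0$ and
$b^\top\neq0$, and $-\gamma^{-1}\cos\delta_l\ip a\xi$ is an eigenvalue of
$A_\xi$ for every unit normal $\xi$. This linear function of $\xi$ takes
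finitely many values on a sphere of positive dimension, so it vanishes. By
the first paragraph $a=0$. Then $b=a'$ is constant, and so $a'=0$. But
$a=a'=0$ makes $k_l$ constant, a contradiction.

Thus $k_l$ and $b$ are constant on an open set, and $b=0$ by the first
paragraph. For this constant value of $k_l$, the function
$\ip{Z_l}{\sigma-k_l\tau}$ is constant on $M$, hence zero.
\end{proof}

Assume that $M$ is of finite type, as in \eqref{spectral}, and is not
isoparametric. Then $(a,a')\neq(0,0)$. By Lemma~\ref{alongleaf}, at most
one principal curvature is constant. Let $j$ be its index if there is one,
and any index otherwise. Write $m=m_j$ and $\kappa=k_j$.

Choose a local analytic orthonormal frame of the normal bundle of
$\mathcal F_j$. For $u\in\mathbb R^m$, let $\xi(u)$ be the normal vector
with components $(2u,1-|u|^2)$, and let $\eta=1+|u|^2$ be its length. We
use $(y,u)$ as coordinates and set
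\begin{gather*}
Z=(\xi(u),0,0)+\eta e,\qquad t=\ip{Z_j}\tau\neq0,\qquad
\widehat X=tZ-\ip Z\tau Z_j,\\
w=\ip{\widehat X}\sigma,\qquad
\psi_l=\ip Z\tau+\eta t\cot\delta_l\quad(l\neq j).
\end{gather*}
Then $X=\widehat X/w$ and $G=w^{-2}\widehat G$, where
\[
\widehat G=\ip{d\widehat X}{d\widehat X}
=\big|(tA_{\xi(u)}+\ip Z\tau)\,dy\big|^2+4t^2|du+\vartheta|^2 .
\]
The form $\vartheta$ comes from the normal connection. It involves only
$dy$ and is polynomial in $u$. Hence $\widehat G$ is non-degenerate
wherever $t\prod_l\psi_l\neq0$, also for complex $u$. The formula for $k_l$
gives $\kappa-k_l=-w/(t\psi_l)$, and so
\begin{equation}\label{rho}
\rho:=n(\kappa-H)=-\frac wt\sum_{l\neq j}\frac{m_l}{\psi_l}.
\end{equation}

For fixed real $y$, the functions $w$ and $\psi_l$ are real linear
combinations of $1,u_1,\dots,u_m$ and $|u|^2$. A non-zero null vector
cannot be orthogonal to both $\sigma$ and $\tau$. So $w$ has no zero on the
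real normal sphere, including the point $u=\infty$. Thus $w$ is a non-zero
multiple of $|u-u_0|^2+r_0^2$ with $r_0>0$. Its zero set in $\mathbb C^m$
is a smooth irreducible quadric if $m\geq2$, and a pair of conjugate points
if $m=1$.

By Lemma~\ref{alongleaf} and the choice of $j$, we can take $y$ such that
no $\psi_l$ is a constant multiple of $w$. Then there is a complex $u$ with
\[
w=0,\qquad \partial_uw\neq0,\qquad \textstyle\prod_l\psi_l\neq0 .
\]
All the data, including the $x_i$, are analytic in $y$ and rational in $u$.
We continue them to a small complex neighborhood of this point $(y,u)$.
There $D=\{w=0\}$ is smooth and projects submersively to the variable $y$.
The map $\hat x=wx$ is holomorphic and satisfies $\ip{\hat x}{\hat x}=w^2$.
On $D$ it equals $\widehat X\neq0$.

The vector $K=\nu+\kappa x$ depends only on $y$, and \eqref{beltrami}
becomes
\begin{equation}\label{beltrami2}
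\Delta x=n(1+\kappa^2)x-\kappa\rho x-(n\kappa-\rho)K .
\end{equation}
Since $\rho=0$ on $D$, comparison with Lemma~\ref{pole} for $b=1$ shows
that $|dw|^2_{\widehat G}=-(1+\kappa^2)$ on $D$.

For $i\geq1$ write $x_i=w^{-b_i}\varphi_i$, with $\varphi_i$ holomorphic
and not identically zero on $D$. By Lemma~\ref{pole}, we have $b_i\leq1$
and
\begin{equation}\label{orders}
\lambda_i=b_i(b_i+n-1)(1+\kappa^2)\qquad\text{on }D .
\end{equation}
Since $x$ has a pole along $D$, we may assume that $b_1=1$. Then
$n(1+\kappa^2)=\lambda_1$, and hence $\kappa$ is constant.

Suppose in addition that all the $\lambda_i$ are positive. As they are
distinct, \eqref{orders} forces $b_i\leq-n$ for $i\geq2$. So $\Delta
x-\lambda_1(x-x_0)$ is divisible by $w^n$. By \eqref{beltrami2}, this means
that
\begin{equation}\label{divisible}
\lambda_1x_0-\kappa\rho x-(n\kappa-\rho)K\equiv0\pmod{w^n}.
\end{equation}
On $D$ we obtain $\lambda_1x_0-n\kappa K=\kappa(\rho/w)\hat x$. When $y$ is
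real, the left side is a real Euclidean vector and the right side is null.
Hence $n\kappa K=\lambda_1x_0$ on an open set of real $y$.

By \eqref{dK}, $K$ is not constant. So $\kappa=0$ and $x_0=0$. Now $\ip
KK=1$, and \eqref{divisible} shows that $\rho$ is divisible by $w^n$, where
$n\geq3$.

On the other hand, Lemma~\ref{alongleaf} applied to the constant function
$k_j$ gives $a'=\kappa a$. Therefore
\[
w=t\ip Z{\sigma-\kappa\tau}=t\eta\ip e{\sigma-\kappa\tau}.
\]
Thus $\eta=0$ on $D$, and there every $\psi_l$ equals $\ip Z\tau$. By
\eqref{rho},
\[
\frac\rho w=-\frac{n-m}{t\ip Z\tau}\neq0\qquad\text{on }D .
\]
This is a contradiction, and we arrive at the following theorem.

\begin{theorem}\label{second}
Let $M$ be a finite type hypersurface of $\mathbb S^{n+1}$ which is Lie
equivalent to an open part of an isoparametric hypersurface with at least
three distinct principal curvatures. Then $M$ has a constant principal
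curvature. If all the eigenvalues in \eqref{spectral} are positive, then
$M$ is isoparametric.
\end{theorem}

\begin{remark}
We do not settle Chen's problem for arbitrary Dupin hypersurfaces with
$g\geq3$, and his conjecture in $\mathbb S^3$ remains open. We also do not
know whether some compact spherical hypersurface has finite type $k\geq3$,
or whether such types occur in $\mathbb S^4$ or $\mathbb S^6$.
\end{remark}

We close with the application to compact hypersurfaces.

\begin{corollary}\label{compact}
Let $M$ be a compact hypersurface of $\mathbb S^{n+1}$ which is Lie
equivalent to an isoparametric hypersurface. Then $M$ is of finite type if
and only if it is isoparametric. In particular, this holds for every
compact embedded proper Dupin hypersurface with at most three distinct
principal curvatures.
\end{corollary}
\begin{proof}
Isoparametric hypersurfaces have type at most two \cite{Chen86}.
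Conversely, let $M$ be compact and of finite type, so that its eigenvalues
are positive. If $g=1$, then $M$ is umbilical. If $g=2$, case (ii) of
Theorem~\ref{main} is excluded by the eigenvalue $2-n$. If $g\geq3$,
Theorem~\ref{second} applies.

For the last assertion, the cases $g\leq2$ use only the Dupin condition. By
Miyaoka's theorem \cite{Miyaoka}, a compact embedded proper Dupin
hypersurface with $g=3$ is Lie equivalent to an isoparametric hypersurface.
\end{proof}

\end{document}
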